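\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theoremintro}{Theorem}
\renewcommand{\theTheoremintro}{\Alph{Theoremintro}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bap}{bap}
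\DeclareMathOperator{\vol}{vol}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}

\begin{document}
\title[Approximation properties of Lipschitz-free $p$-spaces]{On the Godefroy--Kalton approximation theorem for Lipschitz-free $p$-spaces, $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godefroy and Kalton proved that the bounded approximation property (BAP) passes from a Banach space $X$ to its Lipschitz-free space. We show that for $0<p<1$ the Lipschitz-free $p$-space $\F_p(X)$ has the BAP only when $X$ is finite-dimensional. The same holds for convex subsets of $q$-Banach spaces with $q>p$. This range is optimal, because $\F_p(\ell_p)$ does have the BAP. For $p\le r\le 2$, the best BAP constant of $\F_p(\ell_r^d)$ is of order $d^{1/p-1/r}$. The unbounded approximation property does pass from $X$ to $\F_p(X)$, so $\F_p(\ell_2)$ has this property but not the BAP.
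\end{abstract}
\maketitle

\section{Introduction and background}\noindent
Approximation properties describe how well an infinite-dimensional space can be recovered from finite-dimensional pieces. They are defined in linear terms, but since the work of Godefroy and Kalton \cite{GK} they have had a central place in Lipschitz geometry. The link is the Lipschitz-free space, and in this paper we examine what happens to it without local convexity.

Recall that a quasi-Banach space $Y$ has the \emph{approximation property} (AP) if $\Id_Y$ is a limit, uniformly on compact sets, of bounded finite-rank operators. If these operators can be chosen of norm at most $\lambda$, then $Y$ has the \emph{$\lambda$-bounded approximation property} ($\lambda$-BAP). We write $\bap Y$ for the infimum of such $\lambda$, so that $Y$ has the BAP exactly when $\bap Y<\infty$. All spaces are real.

Let $0<p\le 1$ and let $(\Mt,\rho)$ be a $p$-metric space (that is, $\rho^p$ is a metric) with base point $0$. The \emph{Lipschitz-free $p$-space} $\F_p(\Mt)$, introduced in \cite{AK}, is a $p$-Banach space generated by an isometric copy $\delta(\Mt)$ of $\Mt$, with $\delta(0)=0$. It is characterized by a universal property: every Lipschitz map $f$ from $\Mt$ into a $p$-Banach space with $f(0)=0$ factors through $\delta$ by means of a linear operator of norm $\Lip(f)$. In particular, a Lipschitz map $h\colon\Mt\to\Nt$ with $h(0)=0$ induces an operator
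\[
L[h]\colon\F_p(\Mt)\to\F_p(\Nt),\qquad L[h]\circ\delta=\delta\circ h,\qquad \norm{L[h]}=\Lip(h).
\]
If $\Mt$ is a metric space, the Banach envelope of $\F_p(\Mt)$ is the classical free space $\F(\Mt)=\F_1(\Mt)$ \cite[Proposition 4.20]{AACD20}. The envelope map is the contraction $J\colon\F_p(\Mt)\to\F(\Mt)$ that preserves each $\delta(x)$.

For $p=1$ the picture is complete. A Banach space $X$ has the $\lambda$-BAP if and only if $\F(X)$ does \cite[Theorem 5.3]{GK}, and Jung \cite{Jung} has recently proved the same for the AP. Moreover, $\F(\ell_1)$ has a monotone finite-dimensional decomposition \cite{LP} and a Schauder basis \cite{HP}. The corresponding problem for $p<1$ reads as follows.

\begin{Question}\label{qt:main}
Let $0<p<1$ and let $X$ be a Banach space with the BAP. Does $\F_p(X)$ have the BAP? Is this so at least for $X=\ell_1$, $\ell_2$ or $c_0$?
\end{Question}

The transfer of such results to $p<1$ was taken up by Albiac, Ansorena, C\'uth and Doucha. They proved that $\F_p(\Mt)$ has the BAP when $\Mt$ is a doubling metric space \cite{AACD21}, and that $\F_p(\RR^d)$ has a Schauder basis \cite{AACD22}. Their constants depend on the dimension. In response to a question from \cite{AACD22}, B\'ima \cite{Bima} showed that the Lipschitz constant of the interpolation map used there grows exponentially with $d$. This rules out one method, but it gives no lower bound for $\bap\F_p(\RR^d)$. Later, Albiac, Ansorena, B\'ima and C\'uth \cite{AABC} obtained the AP over discrete metric spaces. To our knowledge, Question~\ref{qt:main} had not been answered for any infinite-dimensional $X$.

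The closest earlier result is due to Albiac, Ansorena and C\'uth \cite{AAC}. They proved that $\F_p(\Mt)$ is $\ell_p$-saturated over every $q$-metric space with $q>p$. Consequently, no infinite-dimensional $q$-Banach space $X$ has the $p$-Lipschitz lifting property, that is, the natural quotient map $\F_p(X)\to X$ has no bounded linear right inverse. This does not settle Question~\ref{qt:main}. Passing from finite-rank approximations to a right inverse calls for averaging, which $p$-Banach spaces do not allow.

Our starting point is the proof by Albiac and Ansorena \cite{AA} that $J$ is injective. Their idea is to linearize finite-rank maps so as to land in free $p$-spaces over finite-dimensional spaces, and to make the comparison with the Banach envelope there. We take the same two steps while keeping track of the dimension. It turns out that $J$, although injective, crushes every large Euclidean subspace close to the span of a few points. This leads to a negative answer in every infinite-dimensional case. By the dimension of a convex set we mean that of its affine hull.

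\begin{Theoremintro}[Main Theorem]\label{thm:A}
Let $0<p<q\le 1$ and let $K$ be a nonempty convex subset of a $q$-Banach space. Then $\F_p(K)$ has the BAP if and only if $K$ is finite-dimensional. Moreover, there is $c_p>0$, depending only on $p$, such that
\[
\bap\F_p(K)\ge c_p\, d^{1/p-1/q}\qquad\text{for every integer } 1\le d\le\dim K.
\]
In particular, $\F_p(X)$ fails the BAP for every infinite-dimensional Banach space $X$.
\end{Theoremintro}

Neither the condition $q>p$ nor the exponent can be improved.

\begin{Theoremintro}\label{thm:B}
Let $0<p<1$. Then $\F_p(\ell_p)$ has the BAP, with $\bap\F_p(\ell_p)\le 3^{1/p-1}$. For $p\le r\le 2$ and $d\in\NN$,
\[
c_p\, d^{1/p-1/r}\le \bap\F_p(\ell_r^d)\le 3^{1/p-1}\, d^{1/p-1/r}.
\]
\end{Theoremintro}

Thus, for $p\le r\le\infty$, the space $\F_p(\ell_r)$ has the BAP exactly when $r=p$. The obstruction in Theorem~\ref{thm:A} concerns only the norms of the approximating operators, as our last result shows.

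\begin{Theoremintro}\label{thm:C}
Let $0<p<1$. If a $p$-Banach space $X$ has the AP, then so does $\F_p(X)$.
\end{Theoremintro}

Consequently, $\F_p(\ell_1)$, $\F_p(\ell_2)$ and $\F_p(c_0)$ have the AP and fail the BAP, although their Banach envelopes have the $1$-BAP. Closed convex subsets of $\ell_2$ are Lipschitz retracts of it, so the compact Hilbert cube $\prod_n[0,2^{-n}]\subset\ell_2$ also has a free $p$-space with the AP and without the BAP.

\section{Preparatory results}\noindent
From now on $0<p<1$. The symbols $c_p$ and $C_p$ stand for positive constants that depend only on $p$ and may change from line to line. We write $\abs{x}$ for the Euclidean norm, $B^d$ for the unit ball of $\ell_2^d$, and $\#S$ for the cardinality of $S$.

A \emph{molecule} is a vector $(\delta(x)-\delta(y))/\rho(x,y)$ with $x\ne y$. The linear span of the molecules is dense in $\F_p(\Mt)$, and on this span
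\begin{equation}\label{eq:norm}
\norm{\mu}^p=\inf\Big\{\sum_j\abs{a_j}^p\colon \mu=\sum_j a_jm_j\Big\},
\end{equation}
where the sums are finite and the $m_j$ are molecules \cite[Proposition 4.1 and Theorem 4.10]{AACD20}. The space $\F_p(\Mt)$ does not change if we move the base point or pass to a dense subset of $\Mt$ (see \cite[Proposition 4.17]{AACD20} for the latter). If $u\colon\Nt\to\Mt$ and $v\colon\Mt\to\Nt$ are Lipschitz and $v\circ u=\Id_\Nt$, then linearization gives
\begin{equation}\label{eq:retract}
\bap\F_p(\Nt)\le\Lip(u)\Lip(v)\bap\F_p(\Mt).
\end{equation}

We shall use the finite-dimensional result on which \cite{AA} relies.

\begin{Theorem}[{\cite[Theorem 3.9]{AACD22}}]\label{thm:basis}
The space $\F_p(\RR^d)$ has a Schauder basis for every $d\in\NN$.
\end{Theorem}

We also need three classical facts about a standard Gaussian vector $g$ in $\ell_2^k$ and its law $\gamma_k$.
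\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} (Kahane; see \cite[Corollary 3.2]{LT}.) Every seminorm $N$ on $\ell_2^k$ satisfies $\EE N(g)\le C_p(\EE N(g)^p)^{1/p}$.
\item\label{G2} (\v{S}id\'ak \cite{Sidak}.) The measure $\gamma_k$ of a countable intersection of symmetric slabs is at least the product of their measures.
\item\label{G3} (Urysohn; see \cite[Chapter 1]{AGM}.) If $\Omega\subset\ell_2^k$ is closed, convex and symmetric, then
\[
\EE\sup_{u\in\Omega}\ip{g,u}\ge\EE\abs{g}\,\Big(\frac{\vol\Omega}{\vol B^k}\Big)^{1/k}\ge\sqrt{\frac{2}{\pi e}}\;k\,\gamma_k(\Omega)^{1/k}.
\]
\end{enumerate}
The last inequality follows from the estimates $\EE\abs{g}\ge\sqrt{2k/\pi}$, $\vol\Omega\ge(2\pi)^{k/2}\gamma_k(\Omega)$ and $\vol B^k\le(2\pi e/k)^{k/2}$.

Let $\Mt$ be a metric space and let $0\in S\subset\Mt$ be finite. By McShane's extension theorem, $\F(S)$ is isometrically the span of $\delta(S)$ in $\F(\Mt)$. By duality, for $\mu\in\F(\Mt)$,
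\begin{equation}\label{eq:dist}
\dist(\mu,\F(S))=\sup\{\ip{\mu,f}\colon \Lip(f)\le 1,\ f|_S=0\}.
\end{equation}
The next lemma is our quantitative statement about the envelope map. An estimate of the same kind as \eqref{eq:cells} below appears in the localization argument of \cite{AAC}.

\begin{Lemma}\label{lem:width}
Let $\Mt$ be a pointed metric space, let $A\colon\ell_2^d\to\F_p(\Mt)$ be linear, and let $n\in\NN$. There is a set $0\in S\subset\Mt$ with $\#S\le n$ such that
\[
\EE\dist(JAg,\F(S))\le C_p\norm{A}\sqrt d\;n^{1-1/p}.
\]
\end{Lemma}

\begin{proof}
We may assume that $\norm{A}=1$. For a finite set $S\ni0$ put $D(S)=\EE\dist(JAg,\F(S))$. We claim that if $\#S=k+1\ge2$, there is $s\in S\setminus\{0\}$ with
\begin{equation}\label{eq:delete}
D(S\setminus\{s\})\le D(S)+C_p\sqrt d\;k^{-1/p}.
\end{equation}

For $s\in S\setminus\{0\}$ consider the open Voronoi cell
\[
V_s=\{x\in\Mt\colon\rho(x,s)<\rho(x,S\setminus\{s\})\},
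\]
which does not contain $0$, and the seminorm on $\F(\Mt)$ given by
\[
N_s(\mu)=\sup\{\ip{\mu,h}\colon\Lip(h)\le1,\ h=0\text{ outside }V_s\}.
\]
If $m$ is the molecule of $x$ and $y$, then $N_s(m)\le1$, and $N_s(m)=0$ unless $x\in V_s$ or $y\in V_s$. The cells are pairwise disjoint, so $\sum_sN_s(m)^p\le2$. By \eqref{eq:norm} and density,
\begin{equation}\label{eq:cells}
\sum_{s\in S\setminus\{0\}}N_s(J\mu)^p\le2\norm{\mu}^p,\qquad\mu\in\F_p(\Mt).
\end{equation}
Since $\EE\norm{Ag}^p\le d^{p/2}$, some $s$ satisfies $\EE N_s(JAg)^p\le2d^{p/2}/k$. For this $s$, \ref{G1} gives $\EE N_s(JAg)\le C_p\sqrt d\,k^{-1/p}$.

Let $f$ be a $1$-Lipschitz function that vanishes on $S\setminus\{s\}$, and set
\[
f_0=\max\{-\rho(\cdot,S),\min\{f,\rho(\cdot,S)\}\}.
\]
Then $f_0$ is $1$-Lipschitz and vanishes on $S$. If $x\notin V_s$, we have $\abs{f(x)}\le\rho(x,S\setminus\{s\})=\rho(x,S)$, whence $f_0(x)=f(x)$. So $f-f_0$ is $2$-Lipschitz and vanishes outside $V_s$. By \eqref{eq:dist},
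\[
\dist(\mu,\F(S\setminus\{s\}))\le\dist(\mu,\F(S))+2N_s(\mu),\qquad\mu\in\F(\Mt),
\]
and \eqref{eq:delete} follows.

Approximating $JAe_1,\dots,JAe_d$ by finitely supported vectors, we find a finite set $S$ with $D(S)\le n^{1-1/p}$. Use \eqref{eq:delete} to delete points one at a time until at most $n$ remain. The total increase of $D$ is at most
\[
C_p\sqrt d\sum_{k\ge n}k^{-1/p}\le\frac{C_p}{1-p}\sqrt d\;n^{1-1/p}.\qedhere
\]
\end{proof}

The second lemma says that few pairs suffice to test the Lipschitz condition, once the function is required to vanish on a small set. Its proof is the sampling argument of Thorup and Zwick \cite{TZ}.

\begin{Lemma}\label{lem:pairs}
Let $(S,\rho)$ be a nonempty finite metric space and let $0<\theta\le1$. There are $R\subset S$ and a set $E$ of pairs of distinct points of $S$ such that $\#R\le2\theta\,\#S$, $\#E\le2\theta^{-1}\#S$, and the following holds. If $\phi\colon S\to\RR$ vanishes on $R$ and $\abs{\phi(x)-\phi(y)}\le t\rho(x,y)$ for all $(x,y)\in E$, then $\Lip(\phi)\le3t$.
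\end{Lemma}

\begin{proof}
For each $x\in S$ list the points of $S$ by nondecreasing distance to $x$. Put each point in $R$ independently with probability $\theta$. Let $\Gamma(x)$ be the initial segment of the list of $x$ that ends at its first member of $R$, with $\Gamma(x)=S$ if $R=\emptyset$. Set $E=\{(x,y)\colon y\in\Gamma(x),\ y\ne x\}$. Since $\EE\,\#\Gamma(x)\le1/\theta$, the expectation of $\theta^{-1}\#R+\theta\,\#E$ is at most $2\,\#S$. Fix an outcome for which this bound holds.

Let $\phi$ be as in the statement, and let $x\ne y$ with $(x,y)\notin E$. Then $R\ne\emptyset$ and $\rho(x,R)\le\rho(x,y)$, so $\rho(y,R)\le2\rho(x,y)$. The set $\Gamma(z)$ contains a point of $R$ nearest to $z$, so $\abs{\phi(z)}\le t\rho(z,R)$ for every $z\in S$. Hence $\abs{\phi(x)-\phi(y)}\le3t\rho(x,y)$.
\end{proof}

\section{Proof of Main Theorem}\noindent
Let $\beta=\beta_d\colon\F_p(\ell_2^d)\to\ell_2^d$ be the linearization of the identity map. The assignment $e_i\mapsto\delta(e_i)$ defines a linear right inverse of $\beta$ of norm at most $d^{1/p-1/2}$. We first prove that this is optimal up to a constant.

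\begin{Theorem}\label{thm:lifting}
If $A\colon\ell_2^d\to\F_p(\ell_2^d)$ is linear and $\beta A=\Id$, then $\norm{A}\ge c_p\,d^{1/p-1/2}$.
\end{Theorem}

\begin{proof}
Since $\norm{A}\ge1$, we may assume that $d\ge10$. Put $m=\lfloor d/10\rfloor$. For $j\ge0$, Lemma~\ref{lem:width} provides a set $0\in W_j\subset\ell_2^d$ with $\#W_j\le2^jm$ such that $D_j(x):=\dist(JAx,\F(W_j))$ satisfies
\begin{equation}\label{eq:Dj}
\EE D_j(g)\le C_p\norm{A}\,d^{3/2-1/p}\,2^{-j(1/p-1)}.
\end{equation}
For $j\ge1$ apply Lemma~\ref{lem:pairs} to $S_j=W_{j-1}\cup W_j$ with $\theta=4^{-j}$. We obtain $R_j$ and $E_j$ with
\[
\#R_j\le2^{2-j}m,\qquad\#E_j\le4\cdot8^jm.
\]
The set $W_0\cup\bigcup_{j\ge1}R_j$ has at most $5m$ points, so its orthogonal complement $H$ has dimension $k\ge d/2$. Define
\[
\Omega=\{u\in H\colon\abs{\ip{u,x-y}}\le2j\abs{x-y}\text{ for all }j\ge1\text{ and }(x,y)\in E_j\}.
\]
Each slab of index $j$ has Gaussian measure at least $1-e^{-2j^2}$ in $H$. We use \ref{G2}, the inequality $1-t\ge e^{-2t}$ for $0\le t\le1/2$, and the bound $\sum_{j\ge1}8^je^{-2j^2}<5/4$ to get
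\[
\gamma_k(\Omega)\ge\exp\Big(-8m\sum_{j\ge1}8^je^{-2j^2}\Big)\ge e^{-10m}\ge e^{-2k}.
\]
The orthogonal projection of $g$ onto $H$ is a standard Gaussian vector of $H$. So \ref{G3} gives an absolute constant $c>0$ with
\begin{equation}\label{eq:lowerwidth}
\EE\sup_{u\in\Omega}\ip{g,u}\ge c\,d.
\end{equation}

Now let $u\in\Omega$. The Lipschitz function $\phi_u=\ip{\cdot,u}$ vanishes on $W_0$, and it is $6j$-Lipschitz on $S_j$ by Lemma~\ref{lem:pairs}. By \eqref{eq:Dj}, $D_j(x)\to0$ for almost every $x$. For such $x$ pick $\mu_j\in\F(W_j)$ with $\norm{JAx-\mu_j}=D_j(x)$. Since $\ip{\mu_0,\phi_u}=0$ and $\mu_j-\mu_{j-1}\in\F(S_j)$,
\begin{align*}
\ip{x,u}=\ip{\beta Ax,u}=\ip{JAx,\phi_u}&=\sum_{j\ge1}\ip{\mu_j-\mu_{j-1},\phi_u}\\
&\le\sum_{j\ge1}6j\,\big(D_j(x)+D_{j-1}(x)\big).
\end{align*}
The last sum does not depend on $u$. By \eqref{eq:Dj} and \eqref{eq:lowerwidth}, we conclude that $c\,d\le C_p\norm{A}\,d^{3/2-1/p}$.
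\end{proof}

\begin{Corollary}\label{cor:det}
Every linear map $A\colon\ell_2^d\to\F_p(\ell_2^d)$ satisfies
\[
\abs{\det(\beta A)}^{1/d}\le C_p\,d^{1/2-1/p}\norm{A}.
\]
\end{Corollary}

\begin{proof}
We may assume that the singular values $\sigma_1\ge\dots\ge\sigma_d$ of $\beta A$ are positive. For $n\le d$ there are linear contractions $U\colon\ell_2^n\to\ell_2^d$ and $V\colon\ell_2^d\to\ell_2^n$ such that $V\beta_dAU=\Sigma:=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$. Since $\beta_nL[V]=V\beta_d$, the operator $L[V]AU\Sigma^{-1}$ is a right inverse of $\beta_n$ of norm at most $\norm{A}/\sigma_n$. By Theorem~\ref{thm:lifting}, $\sigma_n\le C_p\norm{A}n^{1/2-1/p}$. Multiply these inequalities and use $d!\ge(d/e)^d$.
\end{proof}

We turn this into a metric obstruction to the BAP. As in \cite{GK}, we obtain linear maps by differentiating Lipschitz maps of finite rank. Brouwer's theorem and the area formula take the place of averaging.

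\begin{Proposition}\label{prop:transfer}
Let $\Mt$ be a pointed $p$-metric space. Suppose that $u\colon B^d\to\Mt$ and $v\colon\Mt\to\ell_2^d$ are Lipschitz, and that $v(u(x))=y_0+Tx$ for some $y_0\in\ell_2^d$, some invertible linear map $T$, and all $x\in B^d$. Then
\[
\bap\F_p(\Mt)\ge c_p\,d^{1/p-1/2}\,\frac{\abs{\det T}^{1/d}}{\Lip(u)\Lip(v)}.
\]
\end{Proposition}

\begin{proof}
Translating $v$, we may assume that $v(0)=0$. Suppose that $\F_p(\Mt)$ has the $\lambda$-BAP. Let $Q$ be a finite-rank operator on $\F_p(\Mt)$ with $\norm{Q}\le\lambda$ that is close to the identity on the compact set $\delta(u(B^d))$. Put
\[
f=L[v]\circ Q\circ\delta\circ u\colon B^d\to\F_p(\ell_2^d),\qquad h(x)=T^{-1}(\beta f(x)-y_0).
\]
We have $\beta L[v]\delta(u(x))=y_0+Tx$, so $Q$ can be chosen in such a way that $\abs{h(x)-x}\le1/2$ on $B^d$. If $\abs{y}\le1/2$, the map $x\mapsto y+x-h(x)$ sends $B^d$ into itself and therefore has a fixed point. Hence $h(B^d)\supset\frac12B^d$, and the area formula \cite[Chapter 3]{EG} gives
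\[
\int_{B^d}\abs{\det Dh(x)}\,dx\ge2^{-d}\vol B^d.
\]

The Lipschitz map $f$ takes values in a finite-dimensional space, on which the $p$-norm is equivalent to a norm. By Rademacher's theorem, $f$ is differentiable almost everywhere. So there is an interior point $x$ at which $A=Df(x)$ exists and $\abs{\det Dh(x)}\ge2^{-d}$. Since $\beta A=T\circ Dh(x)$ and the $p$-norm is continuous,
\[
\abs{\det(\beta A)}\ge2^{-d}\abs{\det T},\qquad\norm{A}\le\Lip(f)\le\lambda\Lip(u)\Lip(v).
\]
Corollary~\ref{cor:det} finishes the proof.
\end{proof}

\begin{proof}[Completion of the Proof of Theorem~\ref{thm:A}]
If $K$ is finite-dimensional, it is Lipschitz isomorphic to a convex subset of some $\ell_2^d$. The closure of that subset is a Lipschitz retract of $\ell_2^d$. So $\F_p(K)$ has the BAP by \eqref{eq:retract} and Theorem~\ref{thm:basis}.

It remains to prove the lower bound, and for this we may assume that $\F_p(K)$ has the BAP and that $0\in K$. Let $Z$ be the linear span of $K$. Any finite subset of $Z$ lies in a subspace $W$ spanned by finitely many points of $K$, and $K\cap W$ has nonempty interior in such a $W$.

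\smallskip\noindent\emph{Step 1: the dual of $Z$ separates the points of $Z$.} Consider the seminorm
\[
\norm{z}_c=\inf\Big\{\sum_{i=1}^k\norm{z_i}\colon z=\sum_{i=1}^kz_i,\ z_i\in Z\Big\}\le\norm{z}.
\]
We claim that every Lipschitz function $\phi\colon K\to\RR$ satisfies
\begin{equation}\label{eq:zigzag}
\abs{\phi(y)-\phi(x)}\le\Lip(\phi)\norm{y-x}_c,\qquad x,y\in K.
\end{equation}
Let $y-x=\sum_{i=1}^kz_i$. Choose $W$ as above containing $x$, $y$ and all $z_i$, and let $w$ be interior to $K\cap W$. For $0<t<1$, the segment from $x_t=(1-t)x+tw$ to $y_t=(1-t)y+tw$ lies in the interior of $K\cap W$. For large $n$, the polygonal path that starts at $x_t$ and repeats $n$ times the steps $(1-t)z_1/n,\dots,(1-t)z_k/n$ stays in $K$, and it ends at $y_t$. Hence $\abs{\phi(y_t)-\phi(x_t)}\le\Lip(\phi)\sum_i\norm{z_i}$. Letting $t\to0$ we get \eqref{eq:zigzag}.

Given $x\ne y$ in $K$, the BAP provides a finite-rank operator $Q$ with $Q\delta(x)\ne Q\delta(y)$. Composing $Q\circ\delta$ with a suitable functional on the range of $Q$ gives a Lipschitz function that separates $x$ from $y$. So $\norm{y-x}_c>0$ by \eqref{eq:zigzag}. Every vector of $Z$ is a multiple of a vector of $K-K$. Therefore $\norm{\cdot}_c$ is a norm, and the Hahn--Banach theorem applies.

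\smallskip\noindent\emph{Step 2: the choice of $u$ and $v$.} Let $1\le d\le\dim K$. By Step 1 there is a bounded linear surjection $P\colon Z\to\ell_2^d$. Composing $P$ with an invertible matrix, we may assume that $B^d$ is the ellipsoid of minimal volume containing the compact symmetric set $\Delta=\overline{P(B_Z)}$. In particular, $\norm{P}\le1$.

By John's theorem \cite[Chapter 2]{AGM}, there are finitely many unit vectors $w_i$ in the convex hull of $\Delta$ and numbers $a_i>0$ with $\sum_ia_i\,w_i\otimes w_i=\Id$ and $\sum_ia_i=d$. The $w_i$ are extreme points of $B^d$, so they belong to $\Delta$. The Cauchy--Binet formula gives
\[
1=\sum_{\#I=d}\Big(\prod_{i\in I}a_i\Big)\big(\det(w_i)_{i\in I}\big)^2\le\frac{d^d}{d!}\max_{\#I=d}\big(\det(w_i)_{i\in I}\big)^2.
\]
Since $d^d/d!<4^d$, there are $z_1,\dots,z_d\in B_Z$ with $\abs{\det(Pz_1,\dots,Pz_d)}\ge2^{-d}$.

Define $U\colon\ell_2^d\to Z$ by $Ue_i=z_i$. The $q$-triangle inequality gives $\norm{U}\le d^{1/q-1/2}$. By the observation preceding Step 1, there are $x_0\in K$ and $t>0$ with $x_0+tU(B^d)\subset K$. Apply Proposition~\ref{prop:transfer} with $u(x)=x_0+tUx$, $v=P|_K$ and $T=tPU$ to obtain
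\[
\bap\F_p(K)\ge c_p\,d^{1/p-1/2}\,\frac{t/2}{t\,d^{1/q-1/2}}=\frac{c_p}{2}\,d^{1/p-1/q}.\qedhere
\]
\end{proof}

\begin{Remark}
Proposition~\ref{prop:transfer} remains true if the approximating operators $Q$ are merely compact. Indeed, $L[v]Q$ is then a norm limit of finite-rank operators by Theorem~\ref{thm:basis}. When $q=1$, Step 1 is automatic. So $\F_p(K)$ fails even the bounded compact approximation property whenever $K$ is an infinite-dimensional convex subset of a Banach space. Compare with the case $p=1$ in \cite[Corollary D]{Jung}.
\end{Remark}

\section{Proof of Theorem B}\noindent
Put $\kappa=3^{1/p-1}$. A map from a cube of $\ell_p^d$ into a $p$-Banach space is $\lambda$-Lipschitz as soon as it is $\lambda$-Lipschitz in each variable separately. The usual interpolation \cite{LP,AACD22} splits a Dirac mass in two for each coordinate, and loses a factor each time because both halves move when another coordinate varies. We make the two halves move alternately, on a much finer scale. This keeps the losses from multiplying.

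\begin{Lemma}\label{lem:interp}
Let $I=[-n,n]$ with $n\in\NN$, and let $d\ge0$, $\lambda>\kappa$ and $\eta>0$. Regard $I^d$ as a subset of $\ell_p^d$. There is a $\lambda$-Lipschitz map $F\colon I^d\to\F_p(\ell_p^d)$, with values in a finite-dimensional subspace, such that $\norm{F(x)-\delta(x)}\le\eta$ for all $x\in I^d$.
\end{Lemma}

\begin{proof}
We use induction on $d$. For $d=0$ take $F=0$. Let $d\ge1$, and write the points of $I^d$ as $(s,y)$ with $s\in I$ and $y\in I^{d-1}$.

\smallskip\noindent\emph{Parameters.} Fix $\kappa<\lambda'<\lambda$, put $b=\lambda/\lambda'$, and define $\varepsilon\in(0,1/2)$ by $b=1/(1-2\varepsilon)$. Choose $r$ with $1/r\in\NN$ and $4r^p\le\eta^p$. Next choose $\tau$ with $1/\tau\in\NN$, and finally $\eta'>0$, so small that the number $\omega=((\eta')^p+d\tau^p)^{1/p}$ satisfies $\omega\le r$ and
\begin{align}
2d(\lambda\tau)^p+2\omega^p&\le\big((\lambda/\kappa)^p-1\big)r^p,\label{eq:par1}\\
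4(\eta')^p&\le\big(\lambda^p-2^{1-p}b^p\big)(\varepsilon\tau)^p.\label{eq:par2}
\end{align}
This is possible because $2^{1/p-1}b<\lambda'b=\lambda$.

Let $G$ be the map given by the induction hypothesis for $d-1$, $\lambda'$ and $\eta'$. For $a\in I$, let $\Lambda_a\colon\F_p(\ell_p^{d-1})\to\F_p(\ell_p^d)$ be the linear contraction with $\Lambda_a\delta(y)=\delta(a,y)-\delta(a,0)$. Set $G_a=\delta(a,0)+\Lambda_a\circ G$. Then $G_a$ is $\lambda'$-Lipschitz, takes values in a finite-dimensional subspace, and satisfies $\norm{G_a(y)-\delta(a,y)}\le\eta'$.

\smallskip\noindent\emph{Two alternating staircases.} Let $\sigma\colon\RR\to[0,1]$ be the continuous function that equals $0$ on $(-\infty,\varepsilon]$, equals $1$ on $[1-\varepsilon,\infty)$, and has slope $b$ in between. For $\xi=(k+\theta)\tau\in I$, with $k\in\ZZ$ and $0\le\theta\le1$, define
\begin{align*}
\varphi_t(\xi)&=\tau\Big(k+\sigma\Big(\frac{\theta}{1-t}\Big)\Big),&&0\le t<1,\\
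\psi_t(\xi)&=\tau\Big(k+\sigma\Big(1-\frac{1-\theta}{t}\Big)\Big),&&0<t\le1.
\end{align*}
These are continuous nondecreasing maps of $I$ into itself. They move each point by at most $\tau$, and $\varphi_0=\psi_1$. Below, any term with coefficient zero is omitted.

The function $(1-t)\varphi_t$ has slope $b$ where $\varepsilon(1-t)<\theta<(1-\varepsilon)(1-t)$, and is locally constant elsewhere. The function $t\psi_t$ has slope $b$ where $1-t+\varepsilon t<\theta<1-\varepsilon t$, and is locally constant elsewhere. These two sets of values of $\xi$ are at distance at least $\varepsilon\tau$ from each other. So, if $h=\abs{\xi-\xi'}$, the increments
\[
h_0=(1-t)\abs{\varphi_t(\xi)-\varphi_t(\xi')},\qquad h_1=t\abs{\psi_t(\xi)-\psi_t(\xi')}
\]
satisfy
\begin{equation}\label{eq:alt}
h_0+h_1\le bh,\qquad\text{and}\qquad h_0h_1=0\ \text{ if }h<\varepsilon\tau.
\end{equation}
Moreover, for $0\le t<t'\le1$,
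\begin{equation}\label{eq:tdep}
\begin{aligned}
(1-t')\abs{\varphi_{t'}(\xi)-\varphi_t(\xi)}&\le b\tau(t'-t),\\
t\abs{\psi_{t'}(\xi)-\psi_t(\xi)}&\le b\tau(t'-t).
\end{aligned}
\end{equation}
Indeed, the first expression vanishes if $\theta\ge1-t$, and otherwise it is at most $b\tau\theta(t'-t)/(1-t)$. The second one vanishes if $1-\theta\ge t'$, and otherwise it is at most $b\tau(1-\theta)(t'-t)/t'$.

\smallskip\noindent\emph{The map.} Let $\Phi_t$ and $\Psi_t$ act on $I^{d-1}$ by applying $\varphi_t$ and $\psi_t$ to each coordinate. For every $a\in I$,
\begin{equation}\label{eq:omega}
\norm{G_a(\Phi_ty)-\delta(a,y)}\le\omega,\qquad\norm{G_a(\Psi_ty)-\delta(a,y)}\le\omega.
\end{equation}
Call the points of $I\cap r\ZZ$ nodes. If $a$ and $a+r$ are nodes and $s=a+tr$ with $0\le t\le1$, put
\[
F(s,y)=(1-t)\,G_a(\Phi_ty)+t\,G_{a+r}(\Psi_ty).
\]
The definition is consistent at the nodes because $\Phi_0=\Psi_1$. The values of $F$ lie in a finite-dimensional subspace. By \eqref{eq:omega},
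\[
\norm{F(s,y)-\delta(s,y)}^p\le2(\omega^p+r^p)\le\eta^p.
\]

\smallskip\noindent\emph{The last $d-1$ variables.} Suppose that $y$ and $y'$ differ in just one coordinate, where their values are $\xi$ and $\xi'$. Let $h$, $h_0$ and $h_1$ be as above. If $h<\varepsilon\tau$, then by \eqref{eq:alt} at most one of the two terms of $F$ changes. Hence
\[
\norm{F(s,y)-F(s,y')}\le\lambda'bh=\lambda h.
\]
If $h\ge\varepsilon\tau$, we compare $G_a$ and $G_{a+r}$ with $\delta$ instead. By \eqref{eq:alt} and \eqref{eq:par2},
\[
\norm{F(s,y)-F(s,y')}^p\le h_0^p+h_1^p+4(\eta')^p\le2^{1-p}b^ph^p+4(\eta')^p\le\lambda^ph^p.
\]

\smallskip\noindent\emph{The first variable.} Let $s=a+tr$ and $s'=a+t'r$, where $a$ and $a+r$ are nodes and $0\le t<t'\le1$. Then
\begin{align*}
F(s',y)-F(s,y)={}&(1-t')\big[G_a(\Phi_{t'}y)-G_a(\Phi_ty)\big]\\
&+t\big[G_{a+r}(\Psi_{t'}y)-G_{a+r}(\Psi_ty)\big]\\
&+(t'-t)\big[G_{a+r}(\Psi_{t'}y)-G_a(\Phi_ty)\big].
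\end{align*}
We estimate the first two terms by \eqref{eq:tdep} and the third one by \eqref{eq:omega}. Together with \eqref{eq:par1}, this gives
\begin{align*}
\norm{F(s',y)-F(s,y)}^p&\le(t'-t)^p\big(2d(\lambda\tau)^p+r^p+2\omega^p\big)\\
&\le(\lambda/\kappa)^p(s'-s)^p.
\end{align*}
The same final bound holds when $s<s'$ are any two nodes. In that case the left-hand side is at most $(s'-s)^p+2\omega^p$ by \eqref{eq:omega}, and $s'-s\ge r$.

An arbitrary interval $[s,s']\subset I$ splits into at most three intervals of these two kinds. The $p$-th powers of their lengths add up to at most $3^{1-p}(s'-s)^p=\kappa^p(s'-s)^p$. So $F$ is $\lambda$-Lipschitz in the first variable too.
\end{proof}

\begin{proof}[Completion of the Proof of Theorem~\ref{thm:B}]
Let $\pi_n\colon\ell_p\to[-n,n]^n$ keep the first $n$ coordinates and truncate them to $[-n,n]$. This map is $1$-Lipschitz. Let $\iota_n\colon\ell_p^n\to\ell_p$ be the inclusion, and let $F_n$ be given by Lemma~\ref{lem:interp} with $d=n$, $\lambda=\kappa+1/n$ and $\eta=1/n$. The linearization $Q_n$ of the map
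\[
x\mapsto L[\iota_n]\big(F_n(\pi_nx)-F_n(0)\big)
\]
is a finite-rank operator on $\F_p(\ell_p)$ with $\norm{Q_n}\le\kappa+1/n$. For every $x\in\ell_p$,
\[
\norm{Q_n\delta(x)-\delta(x)}^p\le2n^{-p}+\norm{\iota_n\pi_nx-x}^p\longrightarrow0.
\]
Since $(Q_n)$ is bounded, it converges to the identity uniformly on compact sets. Thus $\bap\F_p(\ell_p)\le\kappa$.

Let $p\le r\le2$. The inclusion of $\ell_r^d$ into $\ell_p$ has norm $d^{1/p-1/r}$, and the coordinate projection from $\ell_p$ onto $\ell_r^d$ has norm one. So the upper bound follows from \eqref{eq:retract}. For the lower bound, apply Proposition~\ref{prop:transfer} to the formal identities $u\colon B^d\to\ell_r^d$ and $v\colon\ell_r^d\to\ell_2^d$, whose Lipschitz constants are $d^{1/r-1/2}$ and $1$.
\end{proof}

\section{Proof of Theorem C}\noindent
We again reduce to Theorem~\ref{thm:basis} by linearizing finite-rank maps, as in \cite{AA}. Now their norms are not under control. We deal with this by the method that Jung \cite[Lemma 3.2]{Jung} used for $p=1$.

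\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\mathcal K$ be a compact subset of the open unit ball of $\F_p(X)$, and let $\varepsilon>0$. For $n\ge1$ choose a finite set of finitely supported vectors such that each $\mu\in\mathcal K$ is at distance less than $4^{-n}$ from a member $\mu_n$ of this set. Put $\mu_0=0$. For each $n$ there are only finitely many differences $\mu_n-\mu_{n-1}$, and they satisfy $\norm{\mu_n-\mu_{n-1}}^p<8\cdot4^{-np}$.

By \eqref{eq:norm}, there is a finite set $\mathcal A_n$ of molecules such that each of these differences equals $\sum_{m\in\mathcal A_n}a_mm$ with $\sum_m\abs{a_m}^p\le8\cdot4^{-np}$. Hence, for every bounded operator $R$ on $X$,
\begin{equation}\label{eq:compact}
\sup_{\mu\in\mathcal K}\norm{L[R]\mu-\mu}^p\le8\sum_{n\ge1}4^{-np}\max_{m\in\mathcal A_n}\norm{L[R]m-m}^p.
\end{equation}

If $m$ is the molecule of $x$ and $y$, put $z_m=(x-y)/\norm{x-y}$, so that $\norm{L[R]m}=\norm{Rz_m}$. The set
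\[
\Delta=\{0\}\cup\{2^{-n}z_m\colon n\ge1,\ m\in\mathcal A_n\}
\]
is compact in $X$. If $\norm{Rz-z}\le1$ on $\Delta$, then $\norm{L[R]m-m}^p\le2+2^{np}$ for $m\in\mathcal A_n$. So there is $N$, independent of such $R$, for which the terms of \eqref{eq:compact} with $n>N$ contribute at most $\varepsilon^p$. The remaining terms also contribute at most $\varepsilon^p$ if $R$ is close enough to the identity at the finitely many points that occur in $\mathcal A_1,\dots,\mathcal A_N$. Since $X$ has the AP, some finite-rank operator $R$ meets both requirements.

The operator $L[R]$ factors through $\F_p(R(X))$, which has a Schauder basis by Theorem~\ref{thm:basis}. Inserting a partial-sum projection of this basis into the factorization gives a finite-rank operator $Q$ with $\norm{Q\mu-L[R]\mu}\le\varepsilon$ on $\mathcal K$. Then $\norm{Q\mu-\mu}^p\le3\varepsilon^p$ for all $\mu\in\mathcal K$.
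\end{proof}

\end{document}
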